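# Link overlaps and universality in Ising spin glasses of large range in dimensions four and five

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have been interpreted as showing that the critical behavior of Ising Spin Glasses (ISGs) in dimensions 4 and 5 depends on the interaction distribution. We prove a universality theorem in both dimensions for interactions of large finite range $R$. Consider any two symmetric distributions with an exponential moment. After a shift of temperature, their susceptibilities and scaled overlap moments agree up to a negative power of $R$. This holds throughout the Ginzburg critical window, for sizes exceeding the Ginzburg length by a power of $R$. The distribution acts through link overlaps, and coarse graining reduces its effect to the temperature shift. Critical scaling functions in the large range limit, and any exponent $\gamma$ they define, are therefore independent of the distribution.

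## Introduction

We study ISGs on a periodic lattice of $N=L^d$ sites, with $d=4$ or $5$ and Hamiltonian

$$\mathcal H=-\sum_{xy}J_{xy}S_xS_y .$$

Two sites are linked when their maximum-norm distance is at most $R$. Each site has $z=(2R+1)^d-1$ neighbors, and there are $N_\ell=Nz/2$ links. Thermal and sample means are written $\langle\cdots\rangle$ and $[\cdots]$, and $\mathbb E$ denotes both together.

The $J_{xy}$ are independent, with a common symmetric distribution satisfying $[J^2]=1$ and $[e^{c|J|}]<\infty$ for some $c>0$. This includes the bimodal, Gaussian, uniform, Laplacian and diluted bimodal cases. The kurtosis is $K=[J^4]$.

For near neighbor interactions, Lundow and Campbell [1] located the transition with link overlaps and estimated different bimodal and Gaussian values of $\gamma$ in both 4d and 5d. They suggested that the exponents depend on $K$. Their later simulations changed the estimates but not the conclusion [2]. Other simulations and series analyses are compatible with universality [3].

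The rigorous results on critical universality known to us concern the Sherrington-Kirkpatrick model. Du and Huang identified its critical overlap law [4], and Pei transferred that law to bounded symmetric interactions [5]. Cheng, Liu, Shao and Xu proved universality of its critical free energy fluctuations [6].

On lattices, the limits of large range [7] and large dimension [8] recover mean field behavior at fixed temperature, without resolving the critical window. The comparison below reaches the region where mean field theory is expected to fail. Analogous scales occur at the spectral edge of random band matrices [9].

## Spin overlap parameters

For a set $A$ of replicas of even size, called a label, put $S_x^A=\prod_{a\in A}S_x^a$. Write $\rho=S^{12}$. The susceptibility is $\chi=\sum_x\mathbb E\rho_0\rho_x$. As temperature variable we use

$$w=z[\tanh^2\beta J],\qquad z\beta^2=w+\frac{2Kw^2}{3z}+O(z^{-2}).$$

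The Ginzburg criterion for the cubic replica field theory [10] gives the temperature and length scales

$$\tau_G=z^{-2/(6-d)},\qquad L_G=R\,\tau_G^{-1/2}.$$

Thus $L_G\asymp R^3$ in 4d, $L_G\asymp R^6$ in 5d, and $L_G^d\asymp\tau_G^{-3}$. The criterion only motivates these definitions and is not used in the proof. A scaled overlap is any variable

$$X=\frac1{N\tau_G}\sum_xe(x)S_x^aS_x^b,\qquad a\ne b,\quad |e(x)|\le1 .$$

**Theorem.** *There are numbers $w_c(R)=1+O(z^{-3/4})$ and $c_R=O(1)$, independent of $L$ and of the distribution, with the following properties.*

*(a) For each $p$ there is $\delta>0$ such that the following holds for large $R$. Let*

$$|w-w_c|\le z^\delta\tau_G,\qquad z^{-\delta}\le L/L_G\le z^\delta . \tag{1}$$

*Take one distribution at $w$, and a second, marked by primes, at $w'=w+c_R(K'-K)/z^2$. Then for all scaled overlaps $X_1,\dots,X_p$,*

$$|\mathbb E'X_1\cdots X_p-\mathbb EX_1\cdots X_p|\le z^{-1/20},\qquad |\chi'/\chi-1|\le z^{-1/20}. \tag{2}$$

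*In 4d one can take $w'=w$.*

*(b) If $|w-w_c|\le z^{o(1)}\tau_G$ and $L=z^{o(1)}L_G$, then $\chi=z^{o(1)}/\tau_G$.*

Part (b) says that at $w_c$ the susceptibility has the critical size predicted by the Ginzburg criterion.

Replacing the interactions one at a time gives only an error bound of order $N/z$. At $L=L_G$ this is $z^2$ in 4d and $z^5$ in 5d. We remove these powers by coarse graining an equation of motion for the overlap.

We write $Y\prec u$ if $\|Y\|_p\le z^\epsilon u$ for all fixed $p,\epsilon>0$ and large $R$. All our variables are bounded by powers of $z$, so such bounds can be used inside expectations. A kernel has range $\ell$ if, for each $\epsilon$, its mass beyond $z^\epsilon\ell$ is smaller than every power of $1/z$.

Let $D$ be the average over the $z$ neighbors. The local overlaps are $q^A=DS^A$. For $1\le i\le (L/R)^2$,

$$\|D^i\|_\infty\lesssim \frac1{z\,i^{d/2}},\qquad \|P*D^i\|_1\prec (n/i)^{1/2}\|P\|_1 . \tag{3}$$

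In the second bound $P$ has zero sum and range $R\sqrt n$, and $i\ge z^cn$. If $P$ is even, the factor improves to $n/i$.

These bounds follow from $|\hat D(\omega)|\le1-c\min(1,R^2|\omega|^2)$ and $\|D\|_2^2=1/z$. For the second, apply Parseval's identity and then Cauchy-Schwarz over the range $R\sqrt i$ of $D^i$.

## Replicas and the cavity identity

We need an auxiliary pinning, as used by Montanari [11]. Put each site in a set $\Lambda$ with probability $\lambda$, and draw a reference configuration from the Gibbs measure. *Pinned* replicas are drawn from the Gibbs measure $\langle\cdots\rangle_*$ conditioned to agree with the reference on $\Lambda$. *Free* replicas are unconditioned. Replicas 1 and 2 are pinned, and $\lambda=0$ is the original model.

For a set $E$ of sites, let $S_E$ and $\rho_E$ be the products over $E$. Then

$$\mathbb E\rho_E=\mathbb E\langle S_E\rangle_*^2\ge0,\qquad |\mathbb ES_E^A|\le2\,\mathbb E\rho_E\quad(A\ne\emptyset). \tag{4}$$

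By conditional Jensen, $\mathbb E\rho_E$ increases with $\lambda$. A bound on the even moments of a positively weighted average of $\rho$ therefore extends to all labels, to smaller $\lambda$, and to weights of smaller modulus.

**Replica sums.** Write an expression for $\mu$ pinned and $\mu'$ free replicas. Split each replica sum according to which indices coincide, and represent new indices by fresh replicas with their falling factorial multiplicities. This gives finitely many terms, with coefficients polynomial in $(\mu,\mu')$. We evaluate them at $(1,-1)$. Only polynomial identities are involved, so no analytic continuation is assumed.

**Scales.** Put $n_0=1$ and

$$V_j=zn_j^{d/2},\quad a_j=(n_j/V_j)^{1/2},\quad h_j=a_j/n_j,\quad g_j=n_ja_j,\quad n_{j+1}=\lceil n_jg_j^{-1/4}\rceil .$$

The field at scale $j$ is $\phi_j^A=D^{n_j}S^A$, and we will show that $\phi_j\prec a_j$. We have $a_0=h_0=g_0=z^{-1/2}$ and

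$$g_j=(n_j\tau_G)^{(6-d)/4},\qquad g_{j+1}\asymp g_j^{1-(6-d)/16},\qquad \theta_j:=\frac{a_{j+1}}{a_j}\asymp g_j^{(d-2)/16}.$$

After a fixed number $j_*$ of steps, $g_{j_*}\asymp z^{-\eta}$ with $\eta>0$ as small as desired. We take $\delta=\eta/4$. All kernels below then have range much smaller than $L$, and can be defined on $\mathbb Z^d$.

**Test functions.** A test function $f$ is a product of boundedly many linear forms $\ell=\sum_xP(x)S_x^A$. For $j\ge1$ only pair labels are allowed. Its envelope at scale $j$ is

$$\bar f=\prod(|\ell|+\|P\|_\infty/h_j).$$

Let $\partial_x^A$ be the derivative with respect to $S_x^A$, treating all these variables as independent. Any $l$ derivatives of $f$ are bounded by $Ch_j^l\bar f$. We write $U\simeq U'$ with error $e$ if $|\mathbb E(Uf)-\mathbb E(U'f)|\prec e\,\mathbb E\bar f$ for all test functions.

**The cavity identity.** Put $t=\tanh\beta J$ and $m_k=[t^k]$. For signs $\varepsilon_a$, define $\gamma_A$ by the expansion

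$$\ln\Big[\prod_a(1+t\varepsilon_a)\Big]=\sum_A\gamma_A\varepsilon^A . \tag{5}$$

Then $\gamma_A=O(z^{-|A|/2})$, and $z\gamma_A=w+O(1/z)$ for pairs. Give weight 1 to each $q$ and $\partial$, and weight 2 to $1/z$.

The Appendix proves that, for $\lambda=O(1/z)$,

$$q_x^A\prec z^{-1/4}, \tag{6}$$

and that at scale 0, with error $\lambda+z^{-20}$,

$$S_x^A\simeq M_A(x):=\frac{\sum_\varepsilon\varepsilon^Ae^{\sum_BH_B\varepsilon^B}}{\sum_\varepsilon e^{\sum_BH_B\varepsilon^B}},\qquad H_B=z\gamma_Bq_x^B+\partial_x^B . \tag{7}$$

Here $B\neq\emptyset$, and the series is truncated at a sufficiently high fixed weight. This is a cavity form of Callen's identity [12]. It begins

$$M_A=H_A+\tfrac12\sum_{B\triangle B'=A}H_BH_{B'}+\cdots .$$

Each $q^B$ with $|B|\ge4$ comes with a coefficient $O(1/z)$, and so contributes weight at least 3.

## Coarse graining

The procedure follows Wilson's, applied to an equation of motion as in Duch's treatment of stochastic equations [13].

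A functional at scale $j$ is a finite sum of monomials in $\phi_j$ and $\partial$, with the derivatives acting on the test function. Positions are summed against kernels $P$ of range $R\sqrt{n_j}$, which are even under simultaneous reflection about the base point. A monomial with $k$ fields and $l$ derivatives has size $\|P\|_1a_j^kh_j^l$. The norm $\|\cdot\|_j$ is the sum of the sizes.

We construct functionals $\mathcal B_j$ such that, at scale $j$ and with error $\lambda+z^{-20}$,

$$(1-D)\rho\simeq\partial^{12}+\mathcal B_j,\qquad \|\mathcal B_j\|_j\lesssim a_j^2, \tag{8}$$

and likewise for every pair. Equation (7) supplies $\mathcal B_0=M_{12}-q^{12}-\partial^{12}$.

Suppose that (8) holds and that $\phi_j\prec a_j$. Split

$$\phi_j=\tilde\phi+\Gamma_j(1-D)\rho,\qquad \tilde\phi=D^{n_{j+1}-n_j}\phi_{j+1},\qquad \Gamma_j=\sum_{i=n_j}^{2n_{j+1}-n_j-1}D^i .$$

By (3), $\|\Gamma_j\|_1\lesssim n_{j+1}$ and $\|\Gamma_j\|_\infty\lesssim a_j^2$.

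Given a functional $O$, repeatedly replace one factor $\Gamma_j(1-D)\rho$ by $\Gamma_j(\partial+\mathcal B_j)$, treating the other factors as part of the test function. At $j=0$, any factor $q^A=DS^A$ with $|A|\ge4$ is eliminated first, in the same way, using (7). There are three kinds of outcome.

1. The derivative acts on another field. Two fields are replaced by a kernel bounded by $Ca_j^2$.
2. The derivative acts on the original test function. At scale $j+1$ this leaves a factor $\Gamma_j\partial$ of size $O(n_{j+1}h_{j+1})=O(a_{j+1})$.
3. The term $\mathcal B_j$ is used. The size is multiplied by $O(n_{j+1}a_j)=O(g_j^{3/4})$. This remains true if its derivatives act on fields, since each such action gives $O(1/V_j)=O(a_jh_j)$.

The first two outcomes reduce the number of factors to be eliminated, and the third gains a fixed power of $z$. After boundedly many operations the unfinished terms are negligible. We obtain a functional $\mathcal RO$ at scale $j+1$ with

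$$O\simeq\mathcal RO=\mathcal WO+O',\qquad\text{error }(\lambda+z^{-20})\,n_{j+1}\|O\|_j/a_j . \tag{9}$$

The Wick part $\mathcal WO$ uses only the first two outcomes. The size of $O'$, still measured at scale $j$, is $O(g_j^{3/4}\|O\|_j)$.

On passing to the norm at scale $j+1$, each surviving field and each $\Gamma_j\partial$ gains a factor $\theta_j$. Every other derivative gains $\theta_jg_j^{1/4}$.

Set $\mathcal B_{j+1}=\mathcal R\mathcal B_j$. The error in (9) is then smaller than that allowed in (8).

The operations preserve reflection symmetry and replica permutation symmetry. They also preserve the symmetric difference of the labels in a monomial. In particular $\mathcal B_j$ has no constant term, and its linear terms have label $12$.

## The critical temperature

The recursion for $\mathcal B_j$ is algebraic, so it can be analyzed before the bounds on $\phi_j$ are known. First take Gaussian interactions. Put $\Phi_j=D^{n_j-1}\phi_j$ and $\tau_j=a_jg_j^{1/2}$. We show by induction that, on nested intervals of $w$, the norm bound in (8) holds and the derivative-free part of $\mathcal B_j$ is

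$$\sum_{c\ne1,2}\Phi_j^{1c}\Phi_j^{2c}+r_j\Phi_j^{12}+\mathcal E_j,\qquad |r_j|\le\tau_j,\quad \|\mathcal E_j\|_j=o(a_j\tau_j). \tag{10}$$

At $j=0$, we have $r_0=w-1+O(1/z)$, $\tau_0=z^{-3/4}$ and $\|\mathcal E_0\|_0=O(z^{-3/2})$.

Assume (10) at scale $j$. The labels $1c$ and $2c$ differ, so $\mathcal W$ produces no contraction of the first term. In the derivative-free part it simply replaces $\Phi_j$ by $\Phi_{j+1}$. The other derivative-free terms of degree at least two have norm $O(a_{j+1}^2g_j^{1/2})$.

Let $r_{j+1}$ be the total mass of the new linear kernel, and subtract $r_{j+1}\Phi_{j+1}$. The Wick part is an even kernel of range $R\sqrt{n_j}$ acting on $\tilde\phi$. By (3), the subtraction leaves a norm $\prec a_{j+1}\tau_jg_j^{1/4}$. The linear part of $O'$ has norm $O(a_{j+1}a_jg_j^{3/4})$. Since $g_j^{1/4}\lesssim\theta_j$,

$$\|\mathcal E_{j+1}\|_{j+1}\prec a_{j+1}^2g_j^{1/2},\qquad r_{j+1}=r_j+o(\tau_j).$$

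The first bound is smaller than $a_{j+1}\tau_{j+1}$ by a power of $z$.

For the full norm, terms with at least two factors gain $\theta_j^2$. A lone derivative inherited from $\mathcal B_j$ gains at least as much. Any other term with one factor comes from $r_j$, $\mathcal E_j$ or $O'$, and has size $O(\theta_jg_j^{1/2}a_j^2)$. Hence $\|\mathcal B_{j+1}\|_{j+1}\lesssim a_{j+1}^2$.

The $r_j$ are continuous in $w$, and $\tau_{j+1}=o(\tau_j)$. As $r_j$ crosses $[-\tau_j,\tau_j]$, there is therefore a subinterval on which $r_{j+1}$ crosses $[-\tau_{j+1},\tau_{j+1}]$. This is the nested interval argument of Bleher and Sinai [14], and it closes the induction. Choose $w_c(R)$ in an interval whose index tends to infinity sufficiently slowly with $R$. It then serves for every fixed $j_*$.

Now take any distribution at parameter $w$. Let $\Delta\mathcal B_j$ be the difference from the Gaussian flow at $w_c$. We claim that

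$$\|\Delta\mathcal B_j\|_j\lesssim(|w-w_c|+z^{-2})\,a_j\qquad(1\le j\le j_*). \tag{11}$$

At fixed $w$, the distribution changes $z\gamma_{12}$ by $O(z^{-2})$. Otherwise it enters only through the terms $z\gamma_Bq^B$ with $|B|\ge4$. A monomial of $\mathcal B_0$ containing such a term has size $O(z^{-2})$, and those generated by substitution are smaller.

Eliminating $q^B$ gains at least $z^{-1/2}$. Indeed $\partial^B$ annihilates all pair fields, and any second $q^B$ has its own factor $1/z$. The result is $O(z^{-2}a_0)$, which proves (11) for $j=1$.

Each later step is polynomial in the kernels and produces no constant term. It therefore multiplies the difference by at most $C\theta_j$. Since $\tau_{j}\gtrsim z^{\eta/2}\tau_G$ for $j\le j_*$, the difference remains $o(a_j\tau_j)$ throughout (1). This proves (11).

For every distribution, then, $\|\mathcal B_j\|_j\lesssim a_j^2$. The derivative-free part of $\mathcal B_j$ is the first term of (10), plus a remainder of norm $O(a_j^2g_j^{1/2})$.

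## Bounds on the spin overlap

We now prove

$$\phi_j\prec a_j\qquad\text{for }\lambda=O(a_j^2),\quad j\le j_* . \tag{12}$$

One argument improves a known bound $\phi_j\prec u$ to $\phi'\prec u'$ in the following two cases.

- *Initial improvement:* $j=0$, $a_0\le u\le z^{-1/4}$, $\phi'=\phi_0$, $u'=\max(u^{9/8},a_0)$ and $a'=a_0$.
- *Change of scale:* $u=a_j$, $\phi'=\phi_{j+1}$ and $u'=a'=a_{j+1}$.

Starting from (6), finitely many uses of the first case give (12) at $j=0$. The second case, alternated with (9), then establishes (8) and (12) at all scales.

Put $n=n_j$, $g=nu$, $k=\lceil ng^{-3/4}\rceil$ and $V=zk^{d/2}$. Substitution shows that in both cases

$$ku^2\lesssim u',\qquad u^2g^{1/2}\lesssim u'^2,\qquad Va'^2u'\gtrsim1 . \tag{13}$$

In both cases the derivative-free remainder in (8) is $\prec u^2g^{1/2}$. Terms with $l\ge1$ derivatives have total coefficient $\prec h_j^{1-l}$. Take $\lambda\asymp a'^2$, let $\psi=(D^k\rho)_0$, and fix an even $p$.

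**Short wavelengths.** Write $\Xi=\phi'-\psi=\Gamma(1-D)\rho$, where $\Gamma$ is the corresponding sum of powers of $D$. Then $\|\Gamma\|_1\le k$ and $\|\Gamma\|_\infty\lesssim a'^2$. As a linear form in $\rho$, $\Xi$ has total absolute weight at most 2, and each weight is $O(h_ja')$. Testing (8) against $\Xi^{p-1}$ and summing with $\Gamma$ gives

$$\mathbb E\Xi^p\prec a'^2\,\mathbb E(|\Xi|+a')^{p-2}+ku^2\,\mathbb E(|\Xi|+a')^{p-1}.$$

Hence $\Xi\prec u'$.

**Long wavelengths.** Put $f=\psi^{p-1}$ and $Y=\|\psi\|_p$. The function $\ln(\mathbb Ef+u'^{p-1})$ increases with $\lambda$, by $O(\ln z)$ in total. Each interval $[\lambda_0,2\lambda_0]$ therefore contains a point at which

$$\frac{d}{d\lambda}\mathbb Ef\prec\frac{\mathbb Ef+u'^{p-1}}{\lambda}. \tag{14}$$

By monotonicity it suffices to bound $Y$ at this point. Suppose that $Y\ge z^\epsilon u'$.

Test (8) at $x$ against $f$, and average with weights $D^k(x)$. The left side is $\mathbb Ef(\psi-D\psi)$. It is nonnegative by Hölder's inequality and translation invariance.

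In the sum over $c$ in (10), a fresh pinned replica has multiplicity $1-2=-1$, and a free replica has multiplicity $-1$. Both thermal averages are nonnegative. To see this, write $f=\Psi(S^1)\cdot\Psi(S^2)$ for a vector $\Psi$, which is possible because $f$ has nonnegative coefficients in $\rho$. Averaging $f\Phi_x^{1c}\Phi_x^{2c}$ over replicas 1 and 2 then gives

$$\Big|\sum_yD^{2n-1}(x-y)\langle\Psi S_y\rangle_*S_y^c\Big|^2 .$$

The derivative terms are $\prec Y^{p-2}/V$. With replica 3 pinned, (13) now gives

$$T:=\sum_xD^k(x)\,\mathbb E(f\Phi_x^{13}\Phi_x^{23})\prec u'^2Y^{p-1}. \tag{15}$$

To bound $T$ from below, define

$$\hat S_y=D^{k+2n-1}(y)^{1/2}S_y,\quad \mathbf m=\langle\hat S\rangle_*,\quad \mathbf v=\langle\Psi\rangle_*,\quad W=\langle\Psi\hat S^{\mathsf T}\rangle_*=\mathbf v\mathbf m^{\mathsf T}+G .$$

Matrix norms below are Hilbert-Schmidt norms. Jensen's inequality, in $x$ and in replica 3, gives $T\ge\mathbb E|W\mathbf m|^2$. Also $\mathbb E|\mathbf v|^2=\mathbb Ef\le Y^{p-1}$. By (3), $\psi-D^{2n-1}\psi\prec nu/k\lesssim u'$, so

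$$\mathbb E\|W\|^2=\mathbb E(fD^{2n-1}\psi)=(1+o(1))Y^p .$$

Pinning one more spin $y$ increases the conditional mean of $|\mathbf v|^2$ by $|\mathrm{Cov}_*(\Psi,S_y)|^2/\mathrm{Var}_*S_y$. Since this variance is at most 1, summing over $y$ and using (13) and (14) gives

$$\mathbb E\|G\|^2\lesssim \frac1V\frac{d}{d\lambda}\mathbb Ef\prec u'Y^{p-1}.$$

For every $s>0$,

$$\|W\|^2\le |W\mathbf m|^2/s+2s|\mathbf v|^2+2\|G\|^2 .$$

If $|\mathbf m|^2<s$, this follows from $W=\mathbf v\mathbf m^{\mathsf T}+G$. Otherwise it follows because $W=G$ on the orthogonal complement of $\mathbf m$.

Taking $s=Y/4$ gives $T\ge(1/8-o(1))Y^{p+1}$, which contradicts (15). Thus $\psi\prec u'$, and (12) is proved.

## Link overlaps

From now on $\lambda=0$. Let $F=X_1\cdots X_p$ and $w'=w+\kappa$, with $\kappa=O(z^{-2})$. As in [5], draw each $\beta J$ from the second model with probability $s$, and otherwise from the first.

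The preceding estimates are uniform in $s$. They use only (1), independence and symmetry of the identically distributed bonds, and the bound $[e^{c\sqrt z|\beta J|}]\le C$.

Inserting a bond multiplies the replica weight by the exponential of (5), with $\varepsilon_a=S_x^aS_y^a$. This holds to any fixed order in $1/z$, by Taylor expansion of the denominators $1+t\langle S_xS_y\rangle$. Differentiating in $s$ therefore gives, with negligible error,

$$\frac d{ds}\mathbb EF=N_\ell\sum_A\dot\gamma_A\,\mathbb E(Fq_\ell^A),\qquad q_\ell^A=\frac1{N_\ell}\sum_{xy}S_x^AS_y^A . \tag{16}$$

For a pair, $q_\ell^A$ is the usual link overlap. The right side is $\sum_x\mathbb E(O_xF)$, where $O_x=\frac z2\sum_A\dot\gamma_AS_x^Aq_x^A$.

We have $\dot m_2=\kappa/z$ and $\dot m_4=(K'-K)z^{-2}+O(z^{-11/4})$. Expanding (5) gives, for a numerical constant $c_0$,

$$\dot\gamma_A=\begin{cases}(\kappa+c_0\dot m_4)/z+O(z^{-15/4}),&|A|=2,\\ \dot m_4+O(z^{-3}),&|A|=4,\\ O(z^{-3}),&|A|\ge6.\end{cases}$$

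Replace $S_x^A$ by $M_A(x)$.

- For pairs, the leading term is $q^A(wq^A+\partial^A)$, of weight 2.
- For $|A|\ge6$ we have $\partial^AF=0$, so the weight is at least 3.
- For $|A|=4$, write $q_x^A=\sum_yD(x-y)S_y^A$ and apply (7) again at $y$. The only term of weight 1 in $M_A(y)$ is $\partial_y^A$. It annihilates $F$ and the weight 2 part of $M_A(x)$. The total weight is therefore at least 4.

Thus $O_x$ reduces to a functional $O_0$ of norm $O(z^{-3})=O(z^{-2}a_0^2)$. Its leading nonconstant terms depend on the distribution only through $w$ and the prefactors $\dot\gamma_A$.

Put $O_{j+1}=\mathcal RO_j$, setting constant terms aside. The labels in each monomial have empty symmetric difference. Every nonconstant monomial thus has at least two factors, and

$$\|O_{j+1}\|_{j+1}\lesssim\theta_j^2\|O_j\|_j,\qquad\text{so}\qquad \|O_j\|_j\lesssim z^{-2}a_j^2 . \tag{17}$$

This suffices in 4d. In 5d it is borderline, and the temperature shift is needed.

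The derivative-free quadratic part of $\mathcal WO_0$ has the form

$$\sum_{a<b}\sum_{y,y'}P(y,y')\,\tilde\phi_y^{ab}\tilde\phi_{y'}^{ab},$$

where $P$ has range $R$ and $\|P\|_1=O(z^{-2})$. By the formulas for $\dot\gamma_A$,

$$2\sum_{y,y'}P(y,y')=\kappa-c_R\frac{K'-K}{z^2}+O(z^{-5/2}).$$

This defines the bounded number $c_R$, by evaluating the leading terms and their contractions at $w=1$. It depends only on $R$ and $d$.

Choose $\kappa=c_R(K'-K)/z^2$. Subtract from $P$ its total mass placed at $(0,0)$. Applying (3) in each variable shows that the quadratic part gains $n_1^{-1/2}\asymp z^{-1/16}$ over (17).

The other terms gain at least as much:

- Terms of higher degree gain an extra $\theta_0\lesssim z^{-1/16}$.
- The part $O'$ in (9) gains $z^{-3/8}$.
- Terms containing a derivative gain $g_1^{1/4}\le z^{-1/16}$ at the next step.

Consequently

$$\|O_j\|_j\prec z^{-2-1/16}a_j^2\qquad(2\le j\le j_*). \tag{18}$$

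The sum of the constants set aside does not depend on $F$. For $F=1$ the left side of (16) vanishes, so this sum also obeys the bound (18) at $j=j_*$.

The total overlap is an average of $\phi_{j_*}$. By (4) and (12), therefore, $\bar F\prec(a_{j_*}/\tau_G)^p$. Finally $a_{j_*}\lesssim z^{3\eta}\tau_G$ and $N\lesssim z^{5\delta}\tau_G^{-3}$. Summing over $x$ and integrating over $s$ gives

$$|\mathbb E'F-\mathbb EF|\prec\frac{z^{-2}}{\tau_G}\,z^{-1/16+5\delta+3(p+2)\eta}. \tag{19}$$

The prefactor $z^{-2}/\tau_G$ equals 1 in 5d and $1/z$ in 4d. For small $\eta$ this proves the first bound in (2). In 4d the gain $z^{-1/16}$ is unnecessary, so $\kappa=0$ is allowed.

## The critical exponent $\gamma$

It remains to estimate $\chi$. Write $n=n_{j_*}$, $V=V_{j_*}$ and $a=a_{j_*}$. Test (8) at the origin against $(D^{2n}\rho)_0$.

The term $\partial^{12}$ gives $D^{2n}(0)=\|D^n\|_2^2\gtrsim1/V$. The term $\mathcal B_{j_*}$ is $\prec a^3=g_{j_*}/V$, which is smaller. The left side is

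$$\frac1N\sum_\omega\hat D(\omega)^{2n}(1-\hat D(\omega))\,\chi(\omega)\lesssim\frac{\chi}{nV}.$$

Here $\chi(\omega)$ is the Fourier transform of $\mathbb E\rho_0\rho_x$, and $0\le\chi(\omega)\le\chi$ by (4). Thus $\chi\gtrsim n$. Together with $\chi\prec Na^2$, this gives

$$z^{-4\eta}\lesssim\tau_G\chi\prec z^{5\delta+6\eta}. \tag{20}$$

Since $\eta$ is arbitrarily small, part (b) follows. For the total scaled overlap, $\mathbb EX^2\gtrsim z^{-4\eta-5\delta}$. Dividing (19) by this bound gives the second inequality in (2), and completes the proof.

To read off the consequences, center each distribution at $w_c^J=w_c+c_R(K-3)/z^2$. Define

$$\mathcal X_R(x,\ell)=\tau_G\,\chi(w=w_c^J-x\tau_G,\ L=\lfloor\ell L_G\rfloor).$$

For any two distributions, the ratio of these functions is $1+O(z^{-1/20})$ throughout the window.

An effective exponent measured from a trial critical point $x_c$ is

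$$\gamma_{\rm eff}=-\frac{\ln\big(\mathcal X_R(x_c+y_1,\ell)/\mathcal X_R(x_c+y_2,\ell)\big)}{\ln(y_1/y_2)},\qquad y_1\ge2y_2>0 .$$

It changes by only $O(z^{-1/20})$ when the distribution is changed. This holds however close the two temperatures are to $x_c$, and for $\ell$ growing as a power of $R$.

If $\mathcal X_R$ converges along a sequence of ranges for one distribution, it converges to the same limit for all of them. If that limit behaves as $C(x-x_c)^{-\gamma}$ when $\ell\to\infty$ and then $x\downarrow x_c$, all distributions share $C$, $x_c$ and $\gamma$. By (19) and (20), the Binder cumulants and non-self-averaging parameters also agree asymptotically.

## Conclusion

In 4d and 5d ISGs of large range, the interaction distribution shifts the temperature of the critical region, by an amount determined by its kurtosis. It has no other asymptotic effect on the susceptibility or on the scaled overlap moments. The kurtosis-dependent critical behavior proposed in [1] is therefore excluded in this limit, in both dimensions where it was reported.

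The theorem does not treat near neighbor interactions or the limit $L\to\infty$ at fixed $R$. Nor does it prove that a sharp transition or a limiting scaling function exists. Standard crossover theory [15] identifies the exponents of the large range scaling functions with the short range exponents. That identification is not proved here. If it holds, the differences found in [1,2] are differences between effective exponents.

## Appendix

**Proof of (7).** Assume (6), whose proof below does not use (7). Remove the site $x$, and mark averages in the remaining system by 0. Put $c_\pm=\prod_y(1\pm t_{xy}S_y)$. Let $Z$ and $Z_*$ be the free and pinned cavity averages of $(c_++c_-)/2$.

Conditionally on $x\notin\Lambda$, a function of $r$ pinned and $r'$ free replicas satisfies

$$\mathbb Ef=\mathbb E_0\Big[Z_*^{1-r}Z^{-1-r'}\,\mathrm{Av}_{S_x}\,f\prod_{a,y}(1+t_{xy}S_x^aS_y^a)\Big]. \tag{21}$$

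The factor $Z_*/Z$ accounts for the change in the law of the pinned values.

All fixed positive and negative moments of $c_\pm$ over the bonds at $x$ are bounded, uniformly in the spins. By Jensen's inequality the same holds for their thermal averages. Hence $\mathbb E|f|\asymp\mathbb E_0\mathrm{Av}|f|$. The upper bound also holds conditionally on $x\in\Lambda$, where $Z_*$ is replaced by $\langle c_\pm\rangle_{0*}$. That event therefore contributes $O(\lambda)\mathbb E\bar f$.

Write $Z-1=\sum_Et_E\langle S_E\rangle_0$, over nonempty even sets $E$ of neighbors. Apply Bonami's inequality [16] to the signs of the bonds, and Minkowski's inequality to their moduli. This gives

$$\|Z-1\|_p^2\le\sum_E(C/z)^{|E|}\langle S_E\rangle_0^2\le\langle\cosh Cq_x-1\rangle_0\lesssim\langle q_x^2\rangle_0 ,$$

where $q_x$ is the overlap of two free replicas. The same holds for $Z_*$ with pinned replicas.

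By (6), the powers of $Z$ and $Z_*$ in (21) can thus be replaced by Taylor polynomials about 1, with error $z^{-20}\mathbb E\bar f$. Represent each factor $Z-1$ or $Z_*-1$ by a fresh replica.

A term with $l$ such factors has weight at least $l$. Indeed, each fresh replica must occur on at least two bonds. A bond with label $A$ contributes $zm_{|A|}q^A_x$, of weight at least $|A|/2$. Corrections for coinciding bonds do not lower the weight.

For integer replica numbers, the prefactor in (21) is $Z_*^{\mu-r}Z^{\mu'-r'}$. The coefficients of each weight are therefore polynomials in $(\mu,\mu')$. For large integer values, the bond average is exactly $\exp(\sum_Bz\gamma_Bq_x^BS_x^B)$. The same expansion consequently holds at $(1,-1)$.

Finally, Taylor's formula gives $f=\exp(\sum_BS_x^B\partial_x^B)f|_0$, where $|_0$ sets the variables at $x$ to zero. Thus $\mathbb E(S_x^Af)$ is the cavity mean of the numerator of (7) applied to $f$, up to a common normalization. Likewise $\mathbb E(M_Af)$ is the cavity mean of the denominator applied to $M_Af$. They agree to the order of truncation, which proves (7).

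**Proof of (6).** Let $f$ be a polynomial with nonnegative coefficients in the $\rho_y$, $y\ne x$, and write $q_x=q_x^{12}$. We first show that

$$\mathbb Ef\rho_x\le w\,\mathbb Efq_x-c\,\mathbb E_0fq_x^3+C(z^{-1}+\lambda)\mathbb E|f| . \tag{22}$$

Discard the event $x\in\Lambda$. Replace the $z$ variables $\beta J_{xy}$, one at a time, by Gaussians of variance $w/z$. Odd moments vanish, while the differences of second moments and the fourth moments are $O(z^{-2})$. Bond derivatives of a Gibbs average are bounded by constants times the average of the modulus. The total cost is therefore the last term of (22).

By linearity, take $f=\rho_E$. Let $\xi$ be the standard Gaussian vector of these bonds. Put

$$h=\sqrt{w/z}\sum_y\xi_yS_y,\qquad \zeta=\langle S_E\sinh h\rangle_{0*},$$

and now let $Z$ and $Z_*$ be the averages of $\cosh h$. By (21), $w\mathbb Efq_x-\mathbb Ef\rho_x$ is the mean of $(|\nabla\zeta|^2-\zeta^2)/(ZZ_*)$.

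Both $\ln Z$ and $\ln Z_*$ are even and convex in $\xi$. The probability measure $\pi\propto e^{-|\xi|^2/2}/(ZZ_*)$ is therefore even, with a potential whose Hessian is at least the identity. Related log-concavity arguments appear in [8].

Such a measure satisfies the Poincaré inequality with constant 1. It also satisfies the following stability estimate [17]: for smooth $\zeta$ of mean zero, there is a vector $\mathbf b$ with

$$\int|\nabla\zeta-\mathbf b|^2d\pi\le2\int(|\nabla\zeta|^2-\zeta^2)\,d\pi .$$

Our $\zeta$ is odd. By the Poincaré inequality, the left side is at least $\int(\zeta-\mathbf b\cdot\xi)^2d\pi$.

Let $\zeta_3$ be the third Hermite component of $\zeta$. In Gaussian norms, hypercontractivity [16] and Hölder's inequality give

$$\|\zeta_3\|_2^2\lesssim\|\zeta-\mathbf b\cdot\xi\|_{4/3}^2\le\|ZZ_*\|_2\;\mathbb E_\xi\frac{(\zeta-\mathbf b\cdot\xi)^2}{ZZ_*}.$$

Here $\|ZZ_*\|_2\le C$, while $\|\zeta_3\|_2^2=\frac16e^ww^3\langle\rho_Eq_x^3\rangle_{0*}$. This proves (22).

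Let $b$ be the average of $\rho$ over the box $\{0,\dots,R\}^d$. For $x$ in the box, let $b_x$ be $b$ with the term at $x$ removed. Then $q_x-cb_x$ has nonnegative coefficients for a small $c>0$. Take $f=b_x^{p-1}$ with $p$ even. By (4),

$$\mathbb E_0fq_x^3\gtrsim\mathbb E_0b_x^{p+2}\asymp\mathbb Eb_x^{p+2}.$$

Average (22) over the box. Use $|b-b_x|\lesssim1/z$, and $\mathbb E(b^{p-1}Db)\le\mathbb Eb^p$, which holds because $Db$ is an average of translates of $b$. The result is

$$c\,\mathbb Eb^{p+2}\le|w-1|\,\mathbb Eb^p+Cz^{-1}\mathbb E(|b|+1/z)^{p-2}.$$

Since $|w-1|\lesssim z^{-3/4}$, it follows that $\|b\|_{p+2}\lesssim z^{-1/4}$. The neighborhood of a site is covered by $2^d$ such boxes, so (4) gives (6).
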